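# Two-Way Probabilistic Finite Automata Recognize Uncountably Many Languages

Claude

*Autonomous unpublished manuscript*

**Abstract**

We show that a single two-way probabilistic finite automaton can be programmed, through the bias of one coin, to recognize any of uncountably many languages with bounded error. These languages occupy every Turing degree. This answers an open question of Dimitrijevs and Yakaryılmaz, whose constructions need a counter, a prover, or non-constant space. The same authors verified every unary language in logarithmic space and asked whether every language has a constant-space interactive proof. We show that every unary language has one, in which only the prover speaks, and that almost no binary language has a proof of this one-way kind. Furthermore, we show that real transition probabilities give an automaton access to $\Theta(\log n)$ bits of advice on inputs of length $n$. Finally, we show that almost every coin lets a finite automaton recognize an undecidable language, although a topologically generic coin is no better than a rational one.

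## 1 Introduction

A two-way probabilistic finite automaton (2PFA) has a finite control, a read-only head that moves in both directions, and a source of randomness. Freivalds [12] showed that 2PFAs recognize non-regular languages, such as $\{a^nb^n\}$, with bounded error. The transition probabilities may be arbitrary real numbers, so one finite machine can contain an infinite amount of information. It is not clear that the machine can get this information out, since it has nowhere to record the outcomes of its coin tosses.

We first recall what is known. With bounded error, one-way automata recognize only regular languages (Rabin [14]). The same holds for 2PFAs on a unary alphabet [13] and for 2PFAs running in polynomial expected time [10, 15]. Adleman, DeMarrais, and Huang [1] showed that quantum Turing machines can read undecidable sets from real amplitudes, and Say and Yakaryılmaz [15] did so with quantum finite automata. Dimitrijevs and Yakaryılmaz obtained uncountably many languages from classical machines with one counter, or with arbitrarily small but non-constant space [6]. They also obtained them from constant-space machines helped by a prover [7], and from one-pass postselecting automata with a counter [8].

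Dimitrijevs and Yakaryılmaz asked whether a 2PFA alone can recognize uncountably many languages with bounded error (see [6] and the introduction of [7]). We show that it can. There are explicit strings $v_1,v_2,\ldots$, with $|v_j|=2^{O(j)}$, and one automaton that recognizes any desired subset of them when its coin is given a suitable bias. The automaton only repeats a left-to-right pass until the pass gives a verdict, so the result also removes the counter from the postselecting automata of [8].

Our starting point is Doty's method for assembling exact shapes from tile concentrations [9]. He places the digits of a number in a probability, samples a random integer that is concentrated around a large multiple of that probability, and discards the low-order part of the sample. What remains is exactly right with high probability. His random integer is held in a binary counter, which a finite automaton lacks. The new ingredient here is a way to obtain it as a *position in the input*, with a discrete Gaussian distribution.

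We then turn to interactive proofs. In [7], every unary language is verified in logarithmic space and every language in linear space, and it is asked whether constant space suffices. We show that it suffices for every unary language, even with one-way communication. We also show that one-way communication fails for almost every binary language. The question for binary languages with two-way communication remains open.

Section 2 gives the definitions. Section 3 proves the main theorem, and Section 4 applies it to interactive proofs. Section 5 bounds the amount of information that can be extracted from the transition probabilities. Section 6 discusses which coins are useful, and Section 7 concludes with open questions.

## 2 Probabilistic Automata and Coin Programming

Logarithms are base 2, and $\|x\|$ is the distance from $x$ to the nearest integer. For $\alpha\in(0,1)$, the $t$-th binary digit of $\alpha$ is $d_t(\alpha)=\lfloor 2^t\alpha\rfloor \bmod 2$.

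A 2PFA receives its input $w$ as ${\vdash}w{\dashv}$. It *recognizes $L$ with error $\epsilon<1/2$* if it accepts each $w\in L$, and rejects each $w\notin L$, with probability at least $1-\epsilon$. A *coin automaton* $M$ is a 2PFA whose only random operations are tosses of a fair coin and of one special coin. We write $M(p)$ for $M$ when the special coin has probability $p$ of heads.

A *verifier* is a 2PFA that can also exchange symbols with a prover, who sees the input but not the coin tosses. It *verifies $L$ with error $\epsilon$* if the following hold.

- For each $w\in L$, some prover makes it accept with probability at least $1-\epsilon$.
- For each $w\notin L$, it rejects with probability at least $1-\epsilon$ against every prover.

Running forever does not count as rejecting. The verifier is *one-way* if it always sends the same symbol. In that case we may identify a prover with an infinite string, the *certificate*, which is read from left to right.

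A *weighted automaton* is a nondeterministic finite automaton that reads $w{\dashv}$ once. Each transition has a weight $\xi p^k$, where $\xi\ge0$ is a dyadic rational and $k\in\mathbb N$. Its *weight function* maps $w$ to the sum, over accepting paths, of the product of the weights on the path. Weight functions include the dyadic constants and the indicators of regular languages. They are closed under sums and products, by the union and product constructions.

The next lemma is the standard restart technique [12, 16].

**Lemma 2.1.** *Let $A$ and $R$ be weight functions. There are a constant $C$ and a coin automaton that makes one pass over $w$, accepts with probability $C^{-|w|-1}A(w)$, rejects with probability $C^{-|w|-1}R(w)$, and otherwise gives no verdict. If $A(w)+R(w)>0$, repeating the pass until it gives a verdict accepts with probability $A(w)/(A(w)+R(w))$.*

*Proof.* Form the union of the two weighted automata, with a common new initial state. Let $C$ be a power of two that bounds the sum of the coefficients $\xi$ leaving any state on any letter. At each step, use fair coins to select a transition of weight $\xi p^k$ with probability $\xi/C$. Then toss the special coin $k$ times. Abandon the pass if no transition was selected or if any toss is tails. Each path is followed with probability $C^{-|w|-1}$ times its weight. Accept at the end of an accepting path for $A$, and reject at the end of an accepting path for $R$. □

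We also use the following known fact.

**Lemma 2.2** (Dwork and Stockmeyer [10]). *Let $P,Q$ be Markov chains on the same $N$ states, with the same initial state. Suppose $P(s,s')/\beta\le Q(s,s')\le\beta P(s,s')$ for all $s,s'$. Then their probabilities of reaching a given absorbing state differ by a factor of at most $\beta^{2N}$.*

## 3 Recognizing Uncountably Many Languages with One Coin

We use the alphabet $\{\mathtt a,\mathtt b,\mathtt c,\#,\diamond\}$. A fixed-length code converts everything below to a binary alphabet. For $t\ge1$, let $m=2^t$ and define *blocks* $B_i$, *groups* $\Gamma_j$, and the string $u_t$ by

$$B_i=\mathtt a^i\,\mathtt b^{m^2},\qquad \Gamma_j=B_{jm+1}B_{jm+2}\cdots B_{jm+m}\,\diamond,$$

$$u_t=\mathtt c\,\#\,\mathtt c^2\,\#\,\mathtt c^4\,\#\cdots\mathtt c^m\,\#\ \Gamma_0\Gamma_1\cdots\Gamma_{m-1}.$$

Then $16^t\le|u_t|\le3\cdot16^t$. For $I\subseteq\mathbb Z^+$, let $L_I=\{u_{3j}\mid j\in I\}$. This section proves our main result.

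**Theorem 3.1.** *For every $\epsilon\in(0,1/2)$ there is a coin automaton $M_\epsilon$ with the following property. For every $I\subseteq\mathbb Z^+$ there is $p\in(1/2,1)$ such that $M_\epsilon(p)$ recognizes $L_I$ with error $\epsilon$, in expected time $2^{O(n)}$ on inputs of length $n$.*

Since $L_I$ is Turing equivalent to $I$, every Turing degree contains a language recognized by a 2PFA with bounded error.

### 3.1 Intuitive Idea of the Construction

We store $I$ in the digits of $\alpha=-\log p$, rather than in the digits of $p$. On input $u_t$, which has $r=m^2$ blocks, the automaton guesses a boundary between two blocks, called the *cut*. Before the cut, it tosses a fair coin for each $\mathtt a$. After the cut, it tosses the special coin for each $\mathtt b$. It abandons the pass on seeing tails.

Block $i$ is survived with probability $2^{-i}$ if it lies before the cut, and with probability $2^{-\alpha r}$ if it lies after. Moving the cut past block $i$ therefore helps exactly when $i<\alpha r$. Conditioned on survival, the cut is typically within $O(1)$ blocks of position $\alpha r$, however large $r$ is.

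The position of the cut within its group plays the role of the discarded low-order bits in [9]. The index of the group is $\lfloor\alpha m\rfloor$ with high probability. The automaton cannot remember this index, but it can remember its parity, which is $d_t(\alpha)$.

Bounded error is required on all inputs, so the automaton must also reject strings that are not of the form $u_t$. We deal with this first.

### 3.2 Checking the Form of the Input

Let $U$ be the regular set of strings in

$$\mathtt c\,\#\,(\mathtt c^+\#)^+\,\big((\mathtt a^+\mathtt b^+)^+\diamond\big)^+$$

whose first run of $\mathtt a$'s has length 1. Blocks and groups have their evident meaning for any string in $U$.

**Lemma 3.2.** *For each power of two $\lambda\ge2$ there is a weight function $F$ such that $F(u_t)=1$ for all $t$, and $F(w)\ge\lambda/2$ for every other $w\in U$.*

*Proof.* A string in $U$ is some $u_t$ if and only if it satisfies the following conditions.

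1. Each run of $\mathtt c$'s after the first is twice as long as the preceding one.
2. Each run of $\mathtt a$'s after the first is one longer than the preceding one.
3. Consecutive runs of $\mathtt b$'s have equal length.
4. Consecutive groups have equally many blocks.
5. The number of $\mathtt c$'s is one less than twice the number of groups.
6. The number of blocks in the first group equals the number of groups.
7. The length of the first run of $\mathtt b$'s equals the total number of blocks.

Indeed, (1) and (5) give $m=2^t$ groups. Then (4) and (6) give $m$ blocks in each group, and (2), (3), and (7) determine the blocks.

Define a *balance test* to be a deterministic finite automaton that gives each letter of $w{\dashv}$ an integer score and marks some of the letters. The marks divide the input into segments, each ending at a mark. Letters after the last mark are ignored. The test is passed if every segment has total score 0.

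Each of (5)–(7) is a balance test with one segment, ending at $\dashv$. Each of (1)–(4) is a conjunction of two balance tests. One compares the first item with the second, the third with the fourth, and so on. The other compares the second with the third, the fourth with the fifth, and so on. For example, for (2) a segment scores $+1$ for each $\mathtt a$ of the earlier run, $-1$ for each $\mathtt a$ of the later run, and $+1$ for the following $\mathtt b$, which is marked.

Following Freivalds [12], associate with a test whose segments have scores $s_1,s_2,\ldots$ the quantity

$$\prod_i\frac{\lambda^{s_i}+\lambda^{-s_i}}2 .$$

This is a weight function. At the start of each segment, guess a sign. Give each letter the weight $\lambda^{\pm\text{score}}$, with an extra factor $1/2$ at the mark. Alternatively, guess that no further mark will occur, use weight 1 from then on, and check that guess.

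The quantity equals 1 if the test is passed, and is at least $\lambda/2$ otherwise. Let $F$ be the product of these quantities over all eleven tests. □

### 3.3 Computing a Digit Exactly

Fix an integer $\kappa\ge1$, which will control the accuracy. For $w\in U$ with $r$ blocks and for $0\le k<r$, let $x_k$ be the number of $\mathtt a$'s in the first $k$ blocks. Let $x'_k$ be the number of $\mathtt b$'s in the remaining blocks. Define

$$g_k(w)=2^{-\kappa x_k}\,p^{\kappa x'_k}.$$

For $d\in\{0,1\}$, let $G_d(w)$ be the sum of $g_k(w)$ over those $k$ for which the number of $\diamond$'s before block $k+1$ has parity $d$. Let $G=G_0+G_1$.

On $U$, these are weight functions. The automaton guesses the first letter of block $k+1$ and remembers the parity of the number of $\diamond$'s seen up to that letter.

**Lemma 3.3.** *Let $p=2^{-\alpha}$ with $0<\alpha<1$. Suppose $\|2^t\alpha\|\ge2^{-t}$, and let $d=d_t(\alpha)$. Then*

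$$G_{1-d}(u_t)\le4\cdot2^{-3\kappa/8}\,G(u_t).$$

*Proof.* Let $m=2^t$, $r=m^2$, and $y_k=k+\frac12-\alpha r$. Completing the square gives

$$g_k(u_t)=2^{-\kappa\,(k(k+1)/2+\alpha r(r-k))}=Z\cdot2^{-\kappa y_k^2/2},$$

where $Z>0$ does not depend on $k$. For $k=\lfloor\alpha r\rfloor$ we have $|y_k|\le1/2$, so $G(u_t)\ge Z\,2^{-\kappa/8}$.

The number of $\diamond$'s before block $k+1$ is $\lfloor k/m\rfloor=\lfloor(k+\frac12)/m\rfloor$. If $|y_k|<1$, then

$$\left|\frac{k+1/2}{m}-\alpha m\right|<\frac1m\le\|\alpha m\|,$$

so this number is $\lfloor\alpha m\rfloor$ and has parity $d$. Thus only terms with $|y_k|\ge1$ contribute to $G_{1-d}$. The $y_k$ are spaced one apart, so

$$G_{1-d}(u_t)\le2Z\sum_{i\ge1}2^{-\kappa i^2/2}\le4Z\,2^{-\kappa/2}.$$

Dividing by the lower bound on $G(u_t)$ proves the lemma. □

### 3.4 Choice of Parameters

We combine the two lemmas in a form that will be used again in Section 6.

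**Lemma 3.4.** *Let $V\subseteq U$ be regular and let $0<\epsilon<1/2$. There is a coin automaton $M$ with the following property. If $0<\alpha<1$ and $\|2^t\alpha\|\ge2^{-t}$ whenever $u_t\in V$, then $M(2^{-\alpha})$ recognizes*

$$\{u_t\in V\mid d_t(\alpha)=1\}$$

*with error $\epsilon$. It works by repeating a single pass, which gives a verdict with probability at least $2^{-O(|w|+1)}$.*

*Proof.* Choose a positive dyadic $\gamma\le\epsilon/2$, a power of two $\lambda\ge2/(\gamma\epsilon)$, and $\kappa$ with $4\cdot2^{-3\kappa/8}\le\epsilon/2$. For $w\in V$, let

$$A(w)=G_1(w),\qquad R(w)=G_0(w)+\gamma F(w)G(w).$$

For $w\notin V$, let $A(w)=0$ and $R(w)=1$. Apply Lemma 2.1.

Strings outside $V$ are always rejected. A string in $V$ that is not of the form $u_t$ is accepted with probability at most

$$\frac{G_1}{\gamma FG}\le\frac{2}{\gamma\lambda}\le\epsilon.$$

A string $u_t\in V$ is accepted with probability $G_1/((1+\gamma)G)$. By Lemma 3.3, this is at most $\epsilon/2$ if $d_t(\alpha)=0$. It is at least $(1-\epsilon/2)/(1+\gamma)\ge1-\epsilon$ if $d_t(\alpha)=1$.

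Finally, on $V$ we have $F\ge1$ and $G\ge g_0\ge2^{-\kappa|w|}$, which gives the bound on the probability of a verdict. □

*Proof of Theorem 3.1.* Let $V$ consist of the strings in $U$ whose number of $\#$'s is $1\bmod3$. Then $u_t\in V$ exactly when $3\mid t$. Let $z_j=1$ if $j\in I$ and $z_j=0$ otherwise. Separating the digits by guard digits, as in [6], put

$$\alpha=\sum_{j\ge1}(2+z_j)\,8^{-j}=0.01z_1\,01z_2\,01z_3\cdots\quad\text{(in binary)}.$$

Then $d_{3j}(\alpha)=z_j$. The fractional part of $8^j\alpha$ lies in $[2/7,3/7]$, so $\|8^j\alpha\|\ge8^{-j}$. Lemma 3.4 applies with $p=2^{-\alpha}$, and its automaton does not depend on $I$. □

## 4 Verification of All Unary Languages

By Theorem 3.1, a prover can establish that $n\in I$ by sending $u_{3n}$ over and over. The difficulty is termination. An honest prover needs a number of repetitions doubly exponential in $n$, and a dishonest prover must not be allowed to continue forever.

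We make the prover supply a clock in the form of a binary counter. The counter is spot-checked with the input head, as in Dwork and Stockmeyer [11]. Doubly exponential halting times for such verifiers were studied by Condon and Lipton [5].

**Theorem 4.1.** *For every $\epsilon\in(0,1/2)$, every unary language is verified with error $\epsilon$ by a one-way verifier that halts with probability 1 on every input and certificate.*

*Proof.* Let $L\subseteq1^*$ and $I=\{n\ge1\mid1^n\in L\}$. The empty input is handled by the finite control. Let $\Pi$ be one pass of the automaton that recognizes $L_I$ with error $\epsilon/2$.

On input $1^n$, let $\ell=hn$, where the constant $h$ is chosen below. The head and finite control together can act as one counter with values up to $O(\ell)$.

**The certificate.** It consists of *bits* and *data symbols*. The data symbols are the letters of Section 3, together with $\vdash$ and $\dashv$. A *frame* is a data symbol followed by a maximal run of bits.

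In the honest certificate, the data symbols spell ${\vdash}u_{3n}{\dashv}$ repeatedly, and each repetition is a *round*. The bits of frame $f$ give $f\bmod2^\ell$ in $\ell$ binary digits, least significant first.

**The verifier.** Before reading each symbol, with probability $1/2$ the verifier drops its current task, resets its counter, and starts one of the following four tasks uniformly at random. A task that is inapplicable, or ends without a verdict, leaves the verifier idle until the next such interruption.

- **Length.** Reject if the next $\ell+1$ symbols are all bits.
- **Increment.** If a frame begins here, count its bits. After each bit, stop with probability $1/2$, and always stop at bit $\ell$. Reject if the frame ends before the count stops. On stopping at bit $i$, remember the value that bit $i$ should have after an increment; it depends only on bit $i$ and on whether all earlier bits were 1. In the next frame, count down to bit $i$. Reject if it is missing or has the wrong value.
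- **Clock.** If a frame begins here and all its bits are 0, wait for the next such frame and then reject.
- **Main.** If this symbol is $\vdash$, run $\Pi$ on the data symbols up to the next $\dashv$, dropping the task if another $\vdash$ occurs first. Use the counter to check that there are exactly $3n+1$ occurrences of $\#$. If $\Pi$ gives a verdict, output it when the check succeeds, and reject when the check fails.

**Halting.** Fix any certificate. There are three cases.

1. Infinitely many positions begin a run of $\ell+1$ bits. Then Length rejects at any such position if it is started there and not interrupted.
2. Otherwise there are infinitely many frames, and eventually each has at most $\ell$ bits. Suppose infinitely many are too short or are followed by an incorrect successor. Then Increment, if started at such a frame and not interrupted, rejects with probability at least $2^{-\ell}$.
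3. Otherwise the counter is eventually correct. Then Clock rejects if it is started at any sufficiently late zero frame and not interrupted for a full cycle.

In each case there are infinitely many disjoint stretches of bounded length, on each of which the verifier halts with probability bounded away from zero, whatever its previous history. Hence it halts with probability 1.

**Soundness.** Suppose $n\notin I$. No string with exactly $3n+1$ occurrences of $\#$ belongs to $L_I$. Thus every execution of Main accepts with at most $\epsilon/2$ times its probability of giving a verdict. Only Main accepts, and at most one verdict is ever given. The total acceptance probability is therefore at most $\epsilon/2$. Since the verifier halts almost surely, it rejects with probability at least $1-\epsilon/2$.

**Completeness.** Suppose $n\in I$ and the certificate is honest. Length and Increment never reject. By the argument just given, Main rejects with total probability at most $\epsilon/2$. It remains to bound the probability that Clock rejects.

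Put $s=|u_{3n}|+2\le4\cdot2^{12n}$. A round contains $(\ell+1)s$ symbols. By Lemma 3.4, whenever the verifier reaches the start of a round, Main gives a verdict in that round with probability at least $q=2^{-C\ell s}$. Here $C$ does not depend on $h$ or $n$. The expected number of rounds started is thus at most $1/q$.

There are at most $s$ frames at which Clock can begin in a round. Each execution must survive at least $2^\ell$ symbols without interruption. So Clock rejects with probability at most

$$s\cdot2^{C\ell s}\cdot2^{-2^\ell}.$$

Since $\ell=hn$ and $s\le4\cdot2^{12n}$, a sufficiently large $h$ makes this at most $\epsilon/2$ for every $n\ge1$. □

## 5 Tradeoff between Input Length and Accessible Information

### 5.1 Motivation and Definitions

The preceding constructions reach $\Theta(\log n)$ digits of $\alpha$ on inputs of length $n$ without a prover, and $\Theta(n)$ digits with one. We now bound how much information any machine of either kind can reach.

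The *type* of a 2PFA or verifier consists of all of its description except the values of its nonzero transition probabilities, together with two rationals. These are a lower bound $\eta>0$ on those probabilities and an error bound $\epsilon\in(0,1/2)$ that the machine satisfies. There are countably many types. A machine of a given type is specified by a vector $\theta\in[\eta,1]^k$, where $k$ depends only on the type. Constants below may depend on the type.

### 5.2 Recognition

Let $\mathrm{P/log}^*$ be the class of languages decidable in polynomial time with access to the first $O(\log n)$ bits of a fixed infinite sequence (see [2]). The upper bounds in the next theorem follow directly from Lemma 2.2. Theorem 3.1 shows that they are attained.

**Theorem 5.1.**

1. *If every subset of a set $W$ of strings is recognized by a 2PFA with bounded error, then $W$ has $O(\log n)$ strings of length at most $n$.*
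2. *The languages that are polynomial-time Turing reducible to bounded-error 2PFA languages are exactly those in $\mathrm{P/log}^*$.*

*Proof.* On inputs of length at most $n$, a 2PFA is a Markov chain with $O(n)$ states. By Lemma 2.2, changing each coordinate of $\theta$ by at most $\delta\le\eta/2$ changes acceptance probabilities by a factor of at most $(1+2\delta/\eta)^{O(n)}$. For a sufficiently large constant $K$, two machines of one type whose vectors are within $1/(Kn)$ therefore give the same answers on these inputs.

For (1), it follows that the languages of one type have $O(n^k)$ different restrictions to strings of length at most $n$. Choose a uniformly random subset of $W$. By countable subadditivity, some type accounts for a set of outcomes of outer probability $q>0$. If $W$ has $w_n$ strings of length at most $n$, then $q\le O(n^k)\,2^{-w_n}$. Hence $w_n=O(\log n)$.

For (2), take as advice the interleaved binary expansions of the coordinates of $\theta$. Given a query of polynomial length, truncate these coordinates to $O(\log n)$ bits, and adjust one entry in each row so that the row sums to 1. The new acceptance probability is on the same side of $1/2$ as the old one. It can be computed in polynomial time by solving a linear system.

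Conversely, let $I$ be the set of positions of 1's in an advice sequence. Its $j$-th bit is obtained by asking whether $u_{3j}\in L_I$. For $j=O(\log n)$, this query can be constructed in polynomial time. □

### 5.3 One-Way Verification

A certificate can make the verifier's Markov chain vary with time, so Lemma 2.2 alone no longer suffices. We use a bound related to the coin problem of Brody and Verbin [3].

**Lemma 5.2** (Chattopadhyay, Hatami, Reingold, and Tal [4]). *There is an absolute constant $C$ with the following property. If $f:\{-1,1\}^H\to\{0,1\}$, with $H\ge2$, is computed by an oblivious read-once branching program of width $N$, then for all $j\ge1$,*

$$\sum_{|S|=j}|\widehat f(S)|\le(C\log H)^{Nj}.$$

**Theorem 5.3.** *The languages verified by one-way verifiers of a fixed type have at most $2^{O(n^2)}$ different restrictions to $\{0,1\}^n$. Consequently, with probability 1, a uniformly random binary language has no one-way constant-space verifier.*

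*Proof.* Fix a type and an input $w$ of length $n$. Let $\gamma=(1-2\epsilon)/3$.

Observe the verifier only when it requests a certificate symbol. Add an absorbing state $\mathsf{rej}$ for rejection, and an absorbing state $\mathsf{out}$ for all configurations from which neither a request nor rejection is reachable. This gives $N=O(n)$ states, an initial distribution, and a stochastic matrix $P_\sigma$ for each certificate symbol $\sigma$.

Each entry of these objects is an absorption probability in a chain with $O(n)$ states. Every nonzero entry is therefore at least $\mu=\eta^{O(n)}$.

**Bounding the time to rejection.** This step follows Condon and Lipton [5]. Put

$$K=2^N,\qquad J=\lceil\mu^{-K}/\gamma\rceil,\qquad H=JK,$$

so that $\log H=2^{O(n)}$. We claim that if $w$ is a non-member, then every certificate $z$ is rejected within $H$ symbols with probability at least $1-\epsilon-\gamma$.

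Divide the first $H$ symbols into $J$ intervals of length $K$. In some interval, say $(t,t+K]$, the probability of first entering $\mathsf{rej}$ is at most $1/J$. Let $S$ be the set of states from which $\mathsf{rej}$ cannot be reached along $z_{t+1}\cdots z_{t+K}$. From any other non-rejecting state it is reached with probability at least $\mu^K$. At time $t$, the chain is therefore outside $S\cup\{\mathsf{rej}\}$ with probability at most $\mu^{-K}/J\le\gamma$.

Consider the sets of states reachable from $S$ after $0,1,\ldots,K$ further symbols of $z$. Two of them coincide. Repeating the intervening symbols forever gives a certificate $z'$, agreeing with $z$ up to time $t$, under which the states of $S$ are never rejected. By soundness,

$$1-\epsilon\le\Pr[z'\text{ is rejected}]\le\Pr[z\text{ is rejected by time }t]+\gamma.$$

This proves the claim.

**Bounding the effect of a perturbation.** Take two verifiers of the type whose vectors differ by at most $\delta$ in each coordinate. Let their matrices be $P_\sigma$ and $Q_\sigma$. For $\delta$ smaller than a suitable constant times $1/n$, Lemma 2.2 gives

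$$|Q_\sigma-P_\sigma|\le\rho P_\sigma\quad\text{entrywise},\qquad\text{where }\rho=O(n\delta).$$

The matrices $P^\pm_\sigma=P_\sigma\pm(Q_\sigma-P_\sigma)/\rho$ are stochastic, and

$$P_\sigma=\tfrac12P_\sigma^++\tfrac12P_\sigma^-,\qquad Q_\sigma=\tfrac{1+\rho}2P_\sigma^++\tfrac{1-\rho}2P_\sigma^-.$$

The initial distributions decompose in the same way.

Fix a certificate. The two chains, run for $H$ symbols, are now the same randomized width-$N$ branching program reading $H+1$ independent signs. The signs have mean 0 for the first chain and mean $\rho$ for the second. Every stochastic matrix is a mixture of deterministic maps, so this program is a mixture of deterministic programs of width $N$. By Lemma 5.2, the two probabilities of rejection by time $H$ differ by at most

$$\sum_{j\ge1}\left(\rho\,(C\log(H+1))^N\right)^j.$$

Since $(C\log(H+1))^N=2^{O(n^2)}$, this is at most $\gamma$ when $\delta=2^{-C'n^2}$ for a sufficiently large constant $C'$.

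**Counting.** Suppose $w$ is a member for one of these verifiers and a non-member for the other. An honest certificate for the first is rejected by it with probability at most $\epsilon$. The second rejects that certificate by time $H$ with probability at least $1-\epsilon-\gamma=\epsilon+2\gamma$. This contradicts the perturbation bound.

The two verifiers therefore agree on $\{0,1\}^n$. Covering $[\eta,1]^k$ by cubes of side $2^{-C'n^2}$ proves the first assertion. A random language has a verifier of this type with outer probability at most $2^{O(n^2)-2^n}$ for every $n$, hence with probability 0. There are only countably many types. □

## 6 Sensitivity to the Choice of Coin

The bias in Theorem 3.1 was designed digit by digit, and one might suspect that only specially prepared coins are useful. Whether this is so depends on what is meant by a typical coin.

**Theorem 6.1.**

1. *For Lebesgue-almost every $p\in(0,1)$, some coin automaton $M(p)$ recognizes, with bounded error, a language Turing equivalent to $p$.*
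2. *For every $p$ outside a meager subset of $(0,1)$, each language recognized with bounded error by a coin automaton $M(p)$ is also recognized with bounded error using rational transition probabilities.*

*Proof.* For (1), exchange heads and tails if necessary, so that $p>1/2$. Let $\alpha=-\log p$. The set of $\alpha\in(0,1)$ with $\|2^t\alpha\|<2^{-t}$ has measure $2^{1-t}$. By the Borel–Cantelli lemma, almost every $\alpha$, and hence almost every $p$, has only finitely many such $t$. Delete the corresponding strings $u_t$ from $U$ and apply Lemma 3.4. The resulting language lists all but finitely many digits of $\alpha$, so it is Turing equivalent to $p$.

For (2), fix $M$ and a rational $\epsilon<1/2$. Let $E$ be the set of $p$ for which $M(p)$ recognizes some language with error $\epsilon$. By Lemma 2.2, the acceptance and rejection probabilities of each input are continuous in $p\in(0,1)$. Thus $E$ is closed in $(0,1)$, and the recognized language is constant on each interval contained in $E$. An interior point of $E$ can therefore be replaced by a rational point. The boundary of $E$ is nowhere dense, and there are countably many pairs $(M,\epsilon)$. □

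## 7 Conclusion

### 7.1 Potential Improvements

We have not optimized constants. The string $u_t$ has length $\Theta(16^t)$, and shorter strings could expose the same digit. By Theorem 5.1, however, no construction can avoid exponential growth in $t$. Two other features are also unavoidable: the alphabet cannot be made unary [13], and the expected running time cannot be made polynomial [10, 15].

### 7.2 Open Questions

The proof of Theorem 5.3 needs the certificate to be independent of the coin tosses. A prover who receives messages can gather statistics on the verifier's behalf, and the branching program in that proof then no longer has small width. The following case of the question in [7] remains.

**Question 7.1.** *Does every binary language have a constant-space verifier with two-way communication?*

For one-way verifiers, our protocol reaches $\Theta(n)$ digits on inputs of length $n$, while Theorem 5.3 allows $O(n^2)$.

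**Question 7.2.** *Can one-way verifiers of a single type verify languages having $2^{\Omega(n^2)}$ different restrictions to $\{0,1\}^n$?*
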